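\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Dh}{D^{1/2}}

\title{Non-universal logarithmic corrections for systems of Fisher--KPP type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the logarithmic correction of a pulled front is not universal for systems. We add quadratic interactions to the two-component Fisher--KPP cascade. At a threshold value of the coupling, solutions with step-like data converge to the minimal-speed Fisher--KPP wave at position $2t+\gamma\ln t+x_\infty$, where $\gamma$ solves an explicit equation involving the Gamma function. The coefficient $\gamma$ takes every value in $(-\frac12,\infty)$, as a function of a parameter that appears neither in the linearization at the unstable state nor in the linearization at the wave. With three components, $\gamma$ can depend on the initial data. With four, the solution can converge in shape to the wave along a frame $m(t)$ for which $(m(t)-2t)/\ln t$ has no limit. The proofs reduce the front position to a fractional Lotka--Volterra system. We also find a continuously varying coefficient in a mutation--competition system with no advection and no threshold condition on the nonlinear terms.
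\end{abstract}

\maketitle

\section{Introduction}

We consider invasion fronts for the system
\begin{equation}\label{sys}
\begin{split}
&u_t=u_{xx}+u(1-u)+\alpha(1-u)\sum_{j=1}^n v_j,\\
&\partial_tv_j+\chi(uv_j)_x=\partial_x^2v_j+v_j\Big(1-\theta u-\sum_{l=1}^n\kappa_{jl}v_l\Big),\qquad 1\le j\le n,
\end{split}
\end{equation}
for $t>0$ and $x\in\R$, where $\alpha>0$ and $\theta\ge\chi>1$. We call initial data \emph{admissible} if $0\le u_0\le1$, each $v_{j,0}$ is bounded, nonnegative and not almost everywhere zero, $u_0=1$ for $x\le x_1$, and all components vanish for $x\ge x_2$. Each type $v_j$ seeds the growth of $u$. In return, $u$ pushes $v_j$ forward and lowers its growth rate. The stable state $(1,0,\dots,0)$ invades the unstable state $0$. The system has no comparison principle.

For $n=1$, $\chi=\theta=0$ and $\kappa_{11}=1$, the equations \eqref{sys} form the cascade studied by Stavrianidi \cite{S}. Its front is at $2t-\frac12\ln t+O(1)$, and each further component in the cascade adds $\ln t$. As noted in \cite{S}, this departs from the Bramson correction $-\frac32\ln t$, which is known to be universal in large classes of systems. This raises the question of which corrections are possible, and what determines them. The natural guess is that the coefficient of $\ln t$ always exists, is a half-integer when the decay rate of the front is $1$, and can be read off from linear data. We show that each part of this guess is false.

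\subsection{Preliminaries on the Fisher--KPP equation}
Let $U$ be the minimal-speed wave of $\bar u_t=\bar u_{xx}+\bar u(1-\bar u)$. It is decreasing, solves $U''+2U'+U(1-U)=0$, and can be translated so that
\[
e^yU(y)=y+O(1)\quad\text{as }y\to+\infty,\qquad 1-U(y)\le Ce^{y/3}.
\]
We use the following classical facts.

\begin{theorem}[\cite{KPP,Bramson,HNRR}]\label{classical}
Let $\bar u(0,x)=\mathbf 1_{x\le0}$, and define $\bar m(t)$ by $\bar u(t,\bar m(t))=U(0)$. Then $\bar m(t)=2t-\frac32\ln(2+t)+O(1)$. The function $\bar u(t,\bar m(t)+y)$ lies above $U(y)$ for $y\le0$ and below it for $y\ge0$. Moreover, there is $c>0$ such that $\bar u(t,2t-\frac32\ln t+y)\ge cye^{-y}$ for $t\ge1$ and $0\le y\le\sqrt t$.
\end{theorem}

The component $u$ of \eqref{sys} is a supersolution of the scalar equation. Hence $u(t,x)\ge\bar u(t,x-x_1)$, and
\begin{equation}\label{behind}
1-u(t,x)\le C(2+t)^{1/2}e^{(x-2t)/3}.
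\end{equation}

\subsection{Main results}
Set
\[
\psi(y)=\exp\Big(-\chi\int_y^\infty U\Big),\qquad \mathcal J=\int_\R e^{-y}\psi(y)^2\,dy,\qquad K_{jl}=\frac{2\mathcal J}{\alpha}\,\kappa_{jl}.
\]
Since $\chi>1$, we have $\psi(y)\le C\min(1,e^y)$, so $\mathcal J$ is finite. When $n=1$ we drop the indices. We check in Section \ref{sec:asym} that for every $K>-1$ the equation
\begin{equation}\label{gamma}
\gamma+K\,\frac{\Gamma(1+\gamma)^2}{\Gamma(\frac12+\gamma)^2}=0
\end{equation}
has a unique solution $\gamma=\gamma(K)>-\frac12$. The map $K\mapsto\gamma(K)$ is a decreasing homeomorphism from $(-1,\infty)$ onto $(-\frac12,\infty)$.

\begin{theorem}\label{main}
Let $n=1$ and $\theta=\chi$, and let $(u_0,v_0)$ be admissible. If $K>0$, the solution of \eqref{sys} is global, and there is $x_\infty\in\R$ such that
\[
\sup_{x\in\R}\Big(\big|u(t,x)-U(x-2t-\gamma(K)\ln t-x_\infty)\big|+v(t,x)\Big)\longrightarrow0\quad\text{as }t\to\infty.
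\]
If $-1<K\le0$, the same holds for the solution with data $(u_0,\varepsilon v_0)$, for all sufficiently small $\varepsilon>0$.
\end{theorem}

The limit $(U,0)$ does not depend on $\kappa$. Neither do the linearizations of \eqref{sys} at $0$, at $(1,0)$ and at $(U,0)$. Yet the coefficient of $\ln t$ runs through all of $(-\frac12,\infty)$ as $\kappa$ varies. With one more type, it also depends on the data.

\begin{corollary}
Let $n=2$, $\theta=\chi$ and $K_{1l}=K_{2l}=K_l$, where $0<K_1<K_2$. Every number in $(\gamma(K_2),\gamma(K_1))$ is the coefficient of $\ln t$ for some admissible data.
\end{corollary}

Indeed, if $(u,v)$ solves the system with $n=1$ and $K=sK_1+(1-s)K_2$, then $(u,sv,(1-s)v)$ solves the system with $n=2$. With three types, there may be no coefficient at all.

\begin{theorem}\label{nolimit}
Let $n=3$, $\theta=\chi$ and
\[
(K_{jl})=\nu A,\qquad A=\begin{pmatrix}2&5&3\\1&3&6\\4&2&4\end{pmatrix},
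\]
with $\nu>0$ sufficiently small. Take any admissible data and multiply $v_{3,0}$ by a sufficiently small $\varepsilon>0$. Then there is a frame $m(t)$ such that $u(t,\cdot+m(t))\to U$ and $v_j(t,\cdot)\to0$ uniformly on $\R$, but
\[
-\frac12\le\liminf_{t\to\infty}\frac{m(t)-2t}{\ln t}<\limsup_{t\to\infty}\frac{m(t)-2t}{\ln t}\le0.
\]
\end{theorem}

Both theorems rest on a reduction to the weighted masses
\[
M_j(t)=\int_\R e^{x-2t}v_j(t,x)\,dx,\qquad M=\sum_jM_j.
\]
We extend them by zero to $t<0$, and use the half derivative
\[
\Dh M(t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{M(t)-M(t-s)}{s^{3/2}}\,ds.
\]

\begin{theorem}\label{reduction}
Let $\kappa_{jl}\ge0$ and $\kappa_{jj}>0$ for all $j,l$, and let the data be admissible. Put $m(t)=2t+\ln(\alpha M(t)/2)$. The solution is global, and there is $\delta>0$ such that
\[
\sup_{x\in\R}\Big(|u(t,x)-U(x-m(t))|+\sum_jv_j(t,x)\Big)=O(t^{-\delta}).
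\]
If $\theta>\chi$, then $m(t)=2t-\frac12\ln t+x_\infty+o(1)$ for some $x_\infty\in\R$. If $\theta=\chi$, then
\begin{equation}\label{fracLV}
\dot M_j=-\frac1M\sum_{l}K_{jl}\,(\Dh M_j)(\Dh M_l)+O(t^{-1-\delta}M_j).
\end{equation}
\end{theorem}

Thus the correction $-\frac12\ln t$ found in \cite{S} persists for $\theta>\chi$, and the new behavior occurs at the threshold $\theta=\chi$. We do not treat the cases $\theta<\chi$ and $K\le-1$.

Our last result shows that a continuously varying coefficient requires neither advection nor a threshold. Consider
\begin{equation}\label{sys3}
\begin{split}
&u_t=u_{xx}+u(1-u)+\alpha v(1-u),\\
&v_t=v_{xx}+v(1-v-\theta u)+w,\\
&w_t=\tfrac13w_{xx}+3w(1-w).
\end{split}
\end{equation}
As in \cite{S}, all components have linear speed $2$.

\begin{theorem}\label{pure}
Let $\alpha>0$ and $0<\theta<1$ in \eqref{sys3}. Let $(u_0,v_0)$ be admissible, and let $w_0$ satisfy the same conditions as $u_0$. For each $\lambda\in(0,1)$, the level set $\{x:u(t,x)=\lambda\}$ is located at
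\[
2t-\frac{\sqrt\theta}{2+2\sqrt\theta}\,\ln t+o(\ln t).
\]
\end{theorem}

\subsection{Connections with related work}
Ebert and van Saarloos \cite{EvS} predicted that the correction of a pulled front depends neither on the nonlinearity nor on the steep initial data. Avery and Scheel \cite{AS} and Avery \cite{Avery} proved this for open classes of equations and data, with coefficient $-3/(2\lambda_*)$, where $\lambda_*$ is the decay rate of the front; see the survey \cite{AHS}. They assume a simple pinched double root and a marginally stable front without resonance. In \eqref{sys} the double root is not simple, and at $\theta=\chi$ there is a resonance.

Each of these degeneracies has been studied separately. At a resonance, scalar fronts have coefficient $-1/(2\lambda_*)$ \cite{AHR1,AHR2}. Triangular systems and reducible branching Brownian motions were treated in \cite{Holzer,BM,MR1,Belloum,S}, where all the coefficients found are integer multiples of $1/(2\lambda_*)$. Other coefficients are known to arise from slowly decaying data \cite{Bramson,AGX}, from non-smooth nonlinearities \cite{BH}, from shifting environments \cite{LW}, and from parameters that depend on the time horizon \cite{MR2}. None of these features is present here. We know of no earlier homogeneous polynomial system with steep data in which the coefficient of a pulled front varies continuously at fixed linearization, or fails to exist.

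We borrow three ideas. The Dirichlet description of the leading edge and the matching at an intermediate scale come from \cite{HNRR,NRR}, and are also the basis of \cite{S}. The balance between advection and reaction at $\theta=\chi$ is that of the reactive conservation laws in \cite{AHR1,AHR2}. The matrix $A$ produces a May--Leonard cycle \cite{ML}, along which time averages are known not to converge \cite{Ga}.

\smallskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:diff} relates the $v_j$ to a killed diffusion and derives a priori bounds. Section \ref{sec:heur} explains \eqref{gamma} formally. Theorem \ref{reduction} is proved in Section \ref{sec:wave}, and Theorems \ref{main}, \ref{nolimit} and \ref{pure} in Section \ref{sec:asym}.

\section{Connection with a killed diffusion}\label{sec:diff}

Solutions of \eqref{sys} are smooth for $t>0$, satisfy $0\le u\le1$ and $v_j\ge0$, and exist as long as the $v_j$ stay bounded. From now on all functions are written in the variables $t$ and $y=x-2t$. Set
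\[
Z=e^yu,\qquad z_j=e^yv_j,\qquad b=\chi u,\qquad q_j=(\theta-\chi)u+\sum_l\kappa_{jl}v_l,
\]
and let $F_j(t,y)=\int_{-\infty}^yz_j$ and $I_j=M_j-F_j$. We write $z$, $F$ and $I$ for the sums over $j$. Then
\begin{gather}
Z_t=Z_{yy}-uZ+\alpha(1-u)z,\qquad \partial_tz_j=\partial_y^2z_j-(bz_j)_y-q_jz_j,\label{Zz}\\
\dot M_j=-\int_\R q_jz_j\,dy,\qquad \partial_tF_j=\partial_y^2F_j-b\,\partial_yF_j-\int_{-\infty}^yq_jz_j.\label{MF}
\end{gather}
The equation for $z_j$ is the forward equation of the diffusion
\[
dX_t=b(t,X_t)\,dt+\sqrt2\,dB_t,
\]
killed at rate $q_j$ when $q_j\ge0$.

Throughout, $T$ is a large time, $Y=\ln^2T$ and $\eta=(\chi-1)/4$. We write $f\lesssim g$ if $f\le C(\ln T)^Cg$, and $O^*(g)$ for a quantity whose modulus is $\lesssim g$. A quantity is \emph{negligible} if it is $O(T^{-N})$ for every $N$. In estimates for $z_j$, $F_j$, $I_j$ and $M_j$, this is understood after division by $M_j(0)$. Constants depend on the data only through $x_1$, $x_2$, and upper bounds for $M(0)$ and for the ratios $\|v_{j,0}\|_\infty/M_j(0)$. The exponent $\delta>0$ may decrease from line to line.

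As long as the $v_l$ are bounded, the local maximum estimate for parabolic equations gives
\begin{equation}\label{local}
z_j(t,y)\le C\sup_{t-1\le s\le t}\int_{y-1}^{y+1}z_j(s,y')\,dy'\qquad\text{for }t\ge1.
\end{equation}
For $t\le1$, Duhamel's formula gives $z_j\le CM_j(0)\min(1,e^y)$.

\begin{lemma}\label{tails}
Suppose that on $[0,T]$, for all $j$,
\begin{equation}\label{C0}
v_j\le C,\qquad q_j\ge-\eta,\qquad M_j(t)\le T^CM_j(0).
\end{equation}
Then on $[0,T]\times\R$,
\begin{equation}\label{tail}
z_j+F_j\le T^CM_j(0)\min(1,e^y),\qquad Z\le T^C,\qquad b+|q_j|\le T^Ce^{-y}.
\end{equation}
Moreover, for $0<t\le T$ and $y\ge0$, up to a negligible term,
\begin{equation}\label{spread}
F_j(t,y)\lesssim(1+y)\Big(\frac{M_j(t/2)}{\sqrt t}+\int_{t/2}^t\int_\R\frac{(q_j)_-z_j(s,y')}{\sqrt{t-s}}\,dy'ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{behind}, $b\ge1+2\eta$ for $y\le-C\ln T$. By \eqref{MF},
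\begin{equation}\label{Fsub}
\partial_tF_j\le\partial_y^2F_j-b\,\partial_yF_j+\eta F_j.
\end{equation}
Wherever $b\ge1+2\eta$, both $e^y$ and $e^{y-\eta t}$ are supersolutions of \eqref{Fsub}. Comparison with a multiple of $e^y$ gives the bound on $F_j$, and \eqref{local} gives the bound on $z_j$. The rest of \eqref{tail} follows from $Z_t\le Z_{yy}+\alpha z$.

Let $X$ be the diffusion without killing, started from $X_s\ge-Y/2$. Its drift is at least $1$ below $-Y/2$, so it reaches $-Y$ before time $T$ with probability at most $CTe^{-cY}$. Let $R$ be the process $\sqrt2B$ started from $-Y$ at time $s$ and reflected at $-Y$. Since $b\ge0$,
\begin{equation}\label{couple}
X_t\ge R_t\quad\text{for }s\le t\le T,\quad\text{outside an event of negligible probability.}
\end{equation}
Thus $\mathbb P(X_t\le y)\le C(y+Y)/\sqrt{t-s}$, up to a negligible term. Now apply Duhamel's formula to $z_j$ from time $t/2$, and drop the positive part of $q_j$. By \eqref{tail}, starting points below $-Y/2$ carry negligible mass. This gives \eqref{spread}.
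\end{proof}

We say that the solution is \emph{controlled up to time $T$} if \eqref{C0} holds, $M(0)\ge T^{-C}$, $M_j(t)\ge T^{-C}M_j(0)$, and
\begin{equation}\label{C1}
M_j(t)\lesssim\sqrt{\frac T{1+t}}\,M_j(T),\qquad F_j(t,y)\lesssim(1+y)\frac{\sqrt T}{1+t}\,M_j(T)
\end{equation}
for all $j$, $0\le t\le T$ and $y\ge0$.

\begin{proposition}\label{control}
If $\kappa_{jl}\ge0$ and $\kappa_{jj}>0$, the solution is global and is controlled up to every large time $T$.
\end{proposition}

\begin{proof}
Testing the equation for $v_j$ with $\varphi=1/\cosh(x-x_0)$ gives
\[
\frac{d}{dt}\int\varphi v_j\,dx\le C\int\varphi v_j\,dx-c\Big(\int\varphi v_j\,dx\Big)^2.
\]
So $v_j$ is bounded in $L^1_{\rm loc}$, uniformly in $t$ and $x_0$, and hence in $L^\infty$ by the local maximum estimate. The masses are nonincreasing, so \eqref{C0} holds. The ratio $M_j(t)/M_j(0)$ is the survival probability of $X$ with initial density $z_j(0,\cdot)/M_j(0)$.

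By \eqref{tail}, the killing rate is at most $1/T$ above a level $L=C\ln T$. The rate is bounded everywhere and $b\ge0$, so with probability at least $e^{-CL}$ the particle is alive and above $2L$ at time $L$. It then stays above $L$ and survives until time $T$ with probability at least $c/\sqrt T$. Hence $M_j(T)\ge T^{-C}M_j(0)$.

Next let $\ln^8T\le t\le T$ and $H=\sqrt t/\ln T$, so that $H\ge2Y$. By \eqref{couple}, the path without killing reaches $H$ before time $t$, except with negligible probability. So, up to a negligible error, the particle reaches $H$ alive before time $t$ with probability at least $M_j(t)/M_j(0)$. From there it stays above $Y$ and survives until time $T$ with probability at least $cH/\sqrt T$. This proves the first bound in \eqref{C1} for such $t$. For smaller $t$, the polynomial lower bound at time $\ln^8T$ gives $M_j(t)\le M_j(0)\lesssim M_j(\ln^8T)$, and the bound follows again. The second bound follows from the first and \eqref{spread}.
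\end{proof}

\section{PDE heuristics}\label{sec:heur}

This section is formal and is not used in the proofs. Take $n=1$ and $\theta=\chi$, and suppose that the front is at $y=\mu(t)=O(\ln t)$. The drift $b$ is close to $\chi$ behind the front and close to $0$ ahead of it. On the scale $\sqrt t$, the front is therefore a reflecting wall for $z$. As in the scalar equation, it is an absorbing wall for $Z$.

Ahead of the wall, $I$ solves the heat equation with boundary value $M$. Hence $z=-I_y\approx\Dh M$ next to the wall. Since $(\partial_t-\partial_y^2)(yI/2)=z$, we also have $Z\approx\frac\alpha2yI$. Matching this with $e^yU(y-\mu)\approx e^\mu y$ gives $e^\mu=\frac\alpha2M$. Inside the front, $z$ relaxes to the zero-flux profile $(\Dh M)\,\psi(y-\mu)$. Therefore
\[
\dot M=-\kappa\int e^{-y}z^2\,dy\approx-K\frac{(\Dh M)^2}{M}.
\]
This equation is invariant under separate rescalings of $t$ and $M$. So the quadratic term matters at leading order, although $v$ is only of size $t^{-1/2}$ in the front. Substituting $M=t^\gamma$ gives \eqref{gamma}.

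\section{Convergence to the minimal speed Fisher--KPP wave}\label{sec:wave}

We match the solution to the wave at distance $r_0=T^{1/10}$ from the front, during the time windows
\[
\W=[T-T^{3/10},T],\qquad \W'=[T-\tfrac12T^{3/10},T].
\]
Their length is much larger than $r_0^2$, so the state at the start of a window will have a negligible effect.

\subsection{The region ahead of the front}
Assume that the solution is controlled up to time $T$. Let
\[
\Pi(s,r)=\frac{r}{2\sqrt\pi\,s^{3/2}}e^{-r^2/4s}
\]
be the Poisson kernel of the heat equation on the half-line. Write $y=Y+r$ with $r\ge0$. By \eqref{Zz} and \eqref{tail}, the functions $I_j$ and $Z-\frac\alpha2rI$ solve the heat equation in $r>0$, up to sources that are negligible in both $L^1$ and $L^\infty$. They vanish there at $t=0$. Hence, up to negligible errors,
\begin{align}
I_j(t,Y+r)&=\int_0^t\Pi(t-s,r)\,I_j(s,Y)\,ds,\label{PI}\\
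Z(t,Y+r)&=\frac\alpha2\,r\,I(t,Y+r)+\int_0^t\Pi(t-s,r)\,Z(s,Y)\,ds.\label{PZ}
\end{align}

To bound $Z(s,Y)$, note that $Z\le e^{-Y}$ at $y=-Y$. For $y\le Y$, the Dirichlet heat kernel of $(-Y,\infty)$ satisfies
\begin{equation}\label{dirichlet}
p(s;y,y')\lesssim\min(s^{-1/2},s^{-1}),\qquad\text{and}\quad p(s;y,y')\lesssim s^{-3/2}\ \text{ if also }y'\le Y.
\end{equation}
Since $Z_t\le Z_{yy}+\alpha z$, we obtain for $y\le Y$ and $t\le T$
\begin{equation}\label{Zup}
Z(t,y)\lesssim(1+t)^{-3/2}+\int_0^t\min\{(t-s)^{-1/2},(t-s)^{-1}\}\,M(s)\,ds.
\end{equation}
By \eqref{C1}, the integral is $\lesssim\sqrt{T/(1+t)}\,M(T)$.

\subsection{The front of $u$}
We begin with a lower barrier. It uses only \eqref{behind} and the inequality $Z_t\ge Z_{yy}-uZ$.

\begin{lemma}\label{barrier}
Let $|\mu|\le C\ln T$, $\Psi(y)=e^yU(y-\mu)$ and $\epsilon_T=T^{-1/20}$. If $Z\ge(1-\epsilon_T)\Psi$ at $y=Y+r_0$ for all $t\in\W$, then $u(t,y)\ge U(y-\mu)-2\epsilon_T$ on $\W'\times\R$.
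\end{lemma}

\begin{proof}
We have $\Psi''=U(y-\mu)\Psi$. So $E=(1-\epsilon_T)\Psi-Z$ satisfies
\[
E_t-E_{yy}\le-\big(u+(1-\epsilon_T)U(y-\mu)\big)E.
\]
It is nonpositive at $y=Y+r_0$, and also at $y=-Y$ by \eqref{behind}. Thus $E_+$ is a subsolution of the heat equation with zero boundary values, and $E\le T^C\exp(-cT^{1/10})$ on $\W'\times[-Y,Y+r_0]$. To the left of this interval $1-u$ is negligible, and to the right $U(y-\mu)$ is negligible.
\end{proof}

\begin{lemma}\label{front}
Suppose that the solution is controlled up to time $T$. There is a number $a=e^\mu$ with
\begin{equation}\label{a}
0\le a-\tfrac\alpha2M(T)\lesssim T^{-3/2}+T^{-1/2}M(T),
\end{equation}
such that $|u(t,y)-U(y-\mu)|\le T^{-\delta}$ on $\W'\times\R$ and
\begin{equation}\label{zup}
z_j(T,y)\lesssim T^{-1/2}M_j(T)\min(1,e^{y-\mu})\qquad\text{for }y\le Y.
\end{equation}
In particular, $\sup_yv_j(T,y)\lesssim T^{-1/2}$. If $\theta=\chi$, then also $\int|q_j|z_j(T,y)\,dy\lesssim M_j(T)/T$.
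\end{lemma}

\begin{proof}
Define
\[
a=\frac\alpha2M(T)+a_0,\qquad a_0=\frac1{2\sqrt\pi}\int_0^{T/2}\frac{Z(s,Y)}{(T-s)^{3/2}}\,ds.
\]
Then \eqref{a} follows from \eqref{Zup}, and $|\mu|\le C\ln T$. By Theorem \ref{classical}, $Z(s,Y)\ge cYs^{-3/2}$ for $s\ge4Y^2$, so $a_0\ge cT^{-3/2}$. Therefore $Z(s,Y)\lesssim a$ for $T/2\le s\le T$.

Since $q_j$ is bounded, and is negligible for $y\ge Y$, \eqref{C1} gives $|\dot M|\lesssim T^{-1/2}M(T)$ on $\W$. It also gives $F(t,Y+r_0)\lesssim r_0T^{-1/2}M(T)$ there. Thus $r_0I(t,Y+r_0)=r_0M(T)+O^*(a)$ on $\W$. Splitting the integral in \eqref{PZ} at $T/2$, we get
\[
Z(t,Y+r_0)=a\,(r_0+O^*(1))\qquad\text{for }t\in\W.
\]
The function $\Psi$ has the same expansion at $Y+r_0$. So Lemma \ref{barrier} gives the lower bound on $u$.

For the upper bound, let $E=Z-(1+\epsilon_T)\Psi$. It is nonpositive at both ends of $[-Y,Y+r_0]$, and
\[
E_t-E_{yy}\le-\big(u+(1+\epsilon_T)U(y-\mu)\big)E+\alpha z.
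\]
By \eqref{local} and \eqref{C1}, $z\lesssim r_0T^{-1/2}a$ on this interval. Comparison with a parabola gives $E\lesssim r_0^3T^{-1/2}a$ on $\W'$. Hence
\[
u\le(1+\epsilon_T)U(y-\mu)+T^{-1/6}e^{\mu-y}.
\]
This suffices for $\mu-\frac1{12}\ln T\le y\le Y$. For smaller $y$ we use $u\le1\le U(y-\mu)+CT^{-1/36}$, and for $y\ge Y$ we use \eqref{tail}.

It follows that $b\ge1+2\eta$ on $\W'$ for $y\le\mu-C$. We apply \eqref{Fsub} in this region. The boundary values are $\lesssim T^{-1/2}M_j(T)$ by \eqref{C1}. The initial values are bounded by \eqref{tail}, and are damped by the supersolution $e^{y-\eta t}$. So $F_j\lesssim T^{-1/2}M_j(T)e^{y-\mu}$ for $t\in[T-1,T]$. Together with \eqref{local} and \eqref{C1}, this gives \eqref{zup}. The last two assertions follow because $M(T)\le Ca$, and because the region $y\ge Y$ contributes negligibly.
\end{proof}

\subsection{The profile of $v_j$}

\begin{lemma}\label{profile}
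Let $\theta=\chi$, and suppose that the solution is controlled up to each time in $[T/2,T]$. Put $\phi_j=\Dh M_j(T)$. Then $\phi_j\ge-T^{-1/2-\delta}M_j(T)$, and
\begin{equation}\label{reduced}
\dot M_j(T)=-\frac{\mathcal J}a\sum_l\kappa_{jl}\phi_j\phi_l+O\big(T^{-1-\delta}M_j(T)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell_j=T^{-1/2}M_j(T)$. By Lemma \ref{front} and \eqref{C1},
\begin{equation}\label{Mdot}
|\dot M_j(t)|\le\int|q_j|z_j\,dy\lesssim T^{-1/2}\ell_j\qquad\text{for }T/2\le t\le T.
\end{equation}
For $t>T/2$, an integration by parts gives
\[
\sqrt\pi\,\Dh M_j(t)=\frac{M_j(T/2)}{\sqrt{t-T/2}}+\int_{T/2}^t\frac{\dot M_j(s)}{\sqrt{t-s}}\,ds-\frac12\int_0^{T/2}\frac{M_j(s)}{(t-s)^{3/2}}\,ds.
\]
Hence $|\phi_j|\lesssim\ell_j$, and $|\Dh M_j(t)-\phi_j|\lesssim T^{-7/20}\ell_j$ on $\W$.

The kernel $\Pi(\cdot,r_0)$ has integral one. So \eqref{PI} gives, up to a negligible error,
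\[
F_j(t,Y+r_0)=\int_0^\infty\Pi(s,r_0)\big(M_j(t)-M_j(t-s)\big)\,ds+\int_0^t\Pi(t-s,r_0)F_j(s,Y)\,ds.
\]
Let $t\in\W$. The last integral is $\lesssim\ell_j$ by \eqref{C1}. In the first, we replace $\Pi$ by $r_0/(2\sqrt\pi s^{3/2})$, which changes it by at most $Cr_0s^{-3/2}\min(1,r_0^2/s)$. Using \eqref{Mdot} for $s\le T/4$ and \eqref{C1} for $s\ge T/4$, the resulting error is $\lesssim\ell_j$. Therefore
\[
F_j(t,Y+r_0)=r_0\phi_j+O^*(\ell_j)\qquad\text{for }t\in\W.
\]

Let $\Phi(y)=\int_{-\infty}^y\psi$, so that $\Phi''=\chi U\Phi'$ and $\Phi(y)=y+O(1)$ at $+\infty$. Set $E=F_j-\phi_j\Phi(y-\mu)$. By \eqref{MF}, Lemma \ref{front} and \eqref{Mdot}, on $\W'\times[-Y,Y+r_0]$ we have
\[
|E_t-E_{yy}+bE_y|\lesssim\ell_j\big(T^{-\delta}\mathbf 1_{y\le Y}+T^{-1/2}\big).
\]
Moreover, $E$ is negligible at $-Y$ and is $O^*(\ell_j)$ at $Y+r_0$. Define $h$ by
\[
-h''=T^{-\delta}\mathbf 1_{y\le Y}+T^{-1/2},\qquad h(-Y)=T^{-1},\qquad h'(Y+r_0)=1/r_0.
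\]
Then $h$ is increasing, $h(Y+r_0)\ge1$, and $h\lesssim T^{-\delta}$ for $y\le Y+1$. Since $b\ge0$, the maximum principle gives
\[
|E|\lesssim\ell_jh(y)+T^C\ell_j\,e^{-(t-t_1)/(4r_0^2)}\sin\Big(\frac12+\frac{y+Y}{2r_0}\Big),
\]
where $t_1$ is the start of $\W'$. Here we used that the sine is positive and increasing on the interval. The last term is negligible for $t\ge T-1$.

The interior gradient estimate now gives $|E_y(T,y)|\lesssim T^{-\delta}\ell_j$ for $1-Y\le y\le Y$. Combining this with \eqref{zup},
\[
|z_j(T,y)-\phi_j\psi(y-\mu)|\lesssim\ell_j\min(T^{-\delta},e^{y-\mu})\qquad\text{for }y\le Y.
\]
Taking $y=\mu$ and using $z_j\ge0$ gives the lower bound on $\phi_j$. Inserting the estimate into
\[
\dot M_j=-\sum_l\kappa_{jl}\int e^{-y}z_jz_l\,dy
\]
gives \eqref{reduced}, since $\ell_j\ell_l/a\le CM_j(T)/T$.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}
By Proposition \ref{control}, the lemmas above apply for all large $T$. Taking $t=0$ in \eqref{C1} gives $M(T)\gtrsim T^{-1/2}$. So \eqref{a} becomes $a=\frac\alpha2M(T)(1+O^*(T^{-1/2}))$. Lemma \ref{front} then gives the convergence to the wave, and Lemma \ref{profile} gives \eqref{fracLV}.

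It remains to treat $\theta>\chi$, in which case $b\le Cq_j$. The first moment $Q(t)=\int yz\,dy$ satisfies
\[
\dot Q=\sum_j\int(b-yq_j)z_j\,dy,\qquad\text{so}\qquad|\dot Q(T)|\le CY|\dot M(T)|
\]
up to a negligible term. Since $M$ is monotone, $|Q(T)|\lesssim1$. On the other hand, \eqref{C1} shows that half of the mass lies above $\sqrt T/(C\ln^CT)$, so $Q(T)\gtrsim\sqrt T\,M(T)\gtrsim1$. Thus $M(T)\lesssim T^{-1/2}$ and $\int_T^\infty|\dot Q|\lesssim T^{-1/2}$. It follows that $Q$ has a limit $Q_\infty>0$.

We integrate \eqref{PI} in $r$, and use $F(s,Y)\lesssim(1+s)^{-1}$ from \eqref{C1}. This gives
\[
\int_0^T\frac{M(s)}{\sqrt{\pi(T-s)}}\,ds=Q(T)+o(1)\longrightarrow Q_\infty.
\]
The Laplace transform of $M$ is therefore asymptotic to $Q_\infty p^{-1/2}$ as $p\to0$. By Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT}, $M(t)\sim Q_\infty/\sqrt{\pi t}$. \qed

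\section{Long-time front asymptotics}\label{sec:asym}

For $\gamma>-\frac12$ we have
\[
\Dh t^\gamma=P(\gamma)\,t^{\gamma-1/2},\qquad P(\gamma)=\frac{\Gamma(1+\gamma)}{\Gamma(\frac12+\gamma)},\qquad \frac{P'(\gamma)}{P(\gamma)}=\int_0^\infty\frac{e^{-\gamma s}}{1+e^{s/2}}\,ds.
\]
Hence $2\gamma P'/P<1$, and $G(\gamma)=\gamma/P(\gamma)^2$ is strictly increasing. It tends to $-\infty$ at $-\frac12$ and to $1$ at $+\infty$. Equation \eqref{gamma} reads $G(\gamma)=-K$, which proves the claims made about $\gamma(K)$.

For $n=1$, put $\gamma=\gamma(K)$, $P=P(\gamma)$, $\tau=\ln t$ and $\omega(\tau)=t^{-\gamma}M(t)$. From the definition of $\Dh$,
\begin{equation}\label{xi}
\sqrt t\,\frac{\Dh M}{M}=P+\xi,\qquad \xi(\tau)=\int_0^\infty k(\sigma)\Big(1-\frac{\omega(\tau-\sigma)}{\omega(\tau)}\Big)d\sigma,
\end{equation}
where
\[
k(\sigma)=\frac{e^{-(1+\gamma)\sigma}}{2\sqrt\pi\,(1-e^{-\sigma})^{3/2}},\qquad\int_0^\infty\sigma k(\sigma)\,d\sigma=P'(\gamma).
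\]
Whenever \eqref{fracLV} holds, it takes the form
\begin{equation}\label{omega}
\frac{\omega'}{\omega}=-K(2P+\xi)\,\xi+O(e^{-\delta\tau}).
\end{equation}
To prove Theorem \ref{main}, we must show that $\omega$ has a positive finite limit.

\subsection{Proof of Theorem \ref{main} for $K>0$}
Since $M$ is nonincreasing, $P+\xi\le\pi^{-1/2}$. By Lemma \ref{profile}, $P+\xi\ge-o(1)$. So for large $\tau$ the factor $\beta=K(2P+\xi)$ lies between two positive constants, $|\omega'|\le C\omega$, and
\[
\omega'=-\beta(\tau)\,\Xi(\tau)+O(e^{-\delta\tau})\,\omega,\qquad \Xi(\tau)=\int_0^\infty k(\sigma)\big(\omega(\tau)-\omega(\tau-\sigma)\big)\,d\sigma.
\]
As $\gamma<0$, the function $\omega$ is bounded near $-\infty$. At a running maximum of $\omega$ we have $\Xi\ge0$. Hence $\omega$ is bounded.

If $\tau\ge\tau_1+1$ and $\omega(\tau)=\min_{[\tau_1,\tau]}\omega$, then $\Xi(\tau)\le Ce^{-(\tau-\tau_1)/2}\omega(\tau)$. So for large $\tau_2\ge\tau_1+1$,
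\begin{equation}\label{minp}
\inf_{\tau\ge\tau_2}\omega\ \ge\ \exp\big(-Ce^{-(\tau_2-\tau_1)/2}-Ce^{-\delta\tau_2}\big)\min_{[\tau_1,\tau_2]}\omega.
\end{equation}
In particular, $\bar\omega=\limsup\omega$ is positive.

Choose $s_i\to\infty$ with $\omega(s_i)\to\bar\omega$. Along a subsequence, $\omega(s_i+\cdot)$ converges locally uniformly to a Lipschitz function $\omega_\infty\le\bar\omega$ with $\omega_\infty(0)=\bar\omega$. The functions $\Xi(s_i+\cdot)$ converge locally uniformly to the corresponding continuous function $\Xi_\infty$. If $\Xi_\infty(0)>0$, then $\omega_\infty$ is strictly decreasing near $0$, which is impossible. Thus $\Xi_\infty(0)=0$, and $\omega_\infty=\bar\omega$ on $(-\infty,0]$. Apply \eqref{minp} with $\tau_1=s_i-L$ and $\tau_2=s_i$, and let $i\to\infty$ and then $L\to\infty$. We find $\liminf\omega\ge\bar\omega$. Theorem \ref{reduction} completes the proof. \qed

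\subsection{Proof of Theorem \ref{main} for $-1<K\le0$}
Now $\gamma\ge0$ and $M$ is nondecreasing. Fix $\Lambda>\gamma$, so that $|K|P(\Lambda)^2<\Lambda$. Let $T_1$ be the supremum of the times up to which
\begin{equation}\label{boot}
\sup_yv(t,y)\le\frac{\eta}{1+|\kappa|},\qquad \dot M(t)\le\frac{\Lambda M(t)}{1+t}.
\end{equation}
Before $T_1$, Lemma \ref{tails} gives $v\le C(2+t)^C\varepsilon$, and $\dot M\le|\kappa|M\sup v$. Hence $T_1\ge\varepsilon^{-c}$ for some $c>0$ and all small $\varepsilon$.

By \eqref{spread} and \eqref{boot}, the solution is controlled up to each finite time in $[\frac12\varepsilon^{-c},T_1]$, with constants independent of $\varepsilon$. Suppose that $T_1<\infty$. Then $M(T_1)(s/T_1)^\Lambda\le M(s)\le M(T_1)$ for $s\le T_1$, so
\[
0\le\Dh M(T_1)\le P(\Lambda)\,T_1^{-1/2}M(T_1).
\]
Lemmas \ref{front} and \ref{profile}, together with $a\ge\frac\alpha2M$, give at time $T_1$
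\[
\sup_yv\lesssim T_1^{-1/2},\qquad T_1\dot M/M\le|K|P(\Lambda)^2+O(T_1^{-\delta}).
\]
For small $\varepsilon$, both inequalities in \eqref{boot} are then strict, a contradiction. So $T_1=\infty$. Since $M\ge M(0)$, \eqref{a} shows that the convergence to the wave and \eqref{fracLV} hold as in Theorem \ref{reduction}.

Let $\lambda_-\le\lambda_+$ be the lower and upper limits of $t\dot M/M$. They lie in $[0,\Lambda]$. The definition of $\Dh$ shows that all limit points of $\sqrt t\,\Dh M/M$ lie in $[P(\lambda_-),P(\lambda_+)]$. By \eqref{fracLV}, $G(\lambda_+)\le|K|\le G(\lambda_-)$. Hence $\lambda_\pm=\gamma$, so both $\zeta=\omega'/\omega$ and $\xi$ tend to zero.

It remains to show that $\zeta$ is integrable. Fix a small $\epsilon>0$, and choose $\tau_1$ so that $|\zeta|,|\xi|\le\epsilon$ on $[\tau_1,\infty)$. By \eqref{xi} and \eqref{omega}, for $\tau\ge\tau_1+1$,
\[
|\zeta(\tau)|\le|K|(2P+\epsilon)\int_0^{\tau-\tau_1}k(\sigma)e^{\epsilon\sigma}\int_0^\sigma|\zeta(\tau-s)|\,ds\,d\sigma+C_\epsilon e^{-\delta\tau}.
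\]
For $\sigma>\tau-\tau_1$ we used $\omega(\tau-\sigma)\le e^{\gamma\sigma}\omega(\tau)$. As $\epsilon\to0$, the total mass of the kernel acting on $|\zeta|$ tends to $2|K|PP'=2\gamma P'/P<1$. Integrating in $\tau$ therefore gives $\int^\infty|\zeta|<\infty$. \qed

\subsection{Proof of Theorem \ref{nolimit}}
Theorem \ref{reduction} gives the convergence in shape. The outer inequalities follow from $T^{-1/2}\lesssim M(T)\le C$. All constants are uniform in $\varepsilon\le1$. Put
\[
h_j=\ln M_j,\qquad h=\ln M,\qquad \rho_j=M_j/M,\qquad p_j=\sqrt{\pi t}\,\Dh M_j/M_j.
\]
Then \eqref{fracLV} reads
\[
t\dot h_j=-\frac\nu\pi\sum_lA_{jl}\rho_l\,p_jp_l+O(t^{-\delta}).
\]
Monotonicity of $M_j$ and Lemma \ref{profile} give $-o(1)\le p_j\le1$. So $-t\dot h_j\le3\nu$ for large $t$. Inserting this in the definition of $\Dh$, and using \eqref{C1} for the early times, we get $p_j\ge\sqrt\pi P(-3\nu)-o(1)$. The right side is $1-O(\nu)$ for large $t$.

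We now use the time variable $\tau=\frac\nu\pi\ln t$. If $\nu$ is small, there is $\tau_0$, independent of $\varepsilon$, such that
\begin{equation}\label{replicator}
|h_j'+(A\rho)_j|\le\tfrac1{100}\qquad\text{for }\tau\ge\tau_0.
\end{equation}
With indices modulo $3$, the matrix $A$ acts by
\[
(A\rho)_j=(2\rho_1+3\rho_2+4\rho_3)+2\rho_{j+1}-\rho_{j-1}.
\]
Since $h'=\sum\rho_jh_j'$, the function $V=3h-\sum h_j=-\sum\ln\rho_j$ satisfies
\[
V'\ge1-3(\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1)-\tfrac6{100}\ge\tfrac14-3\min_j\rho_j-\tfrac6{100}.
\]
If $V\ge3\ln100$, then $\min\rho_j\le\frac1{100}$ and $V'\ge\frac17$. For small $\varepsilon$ we have $V(\tau_0)>3\ln100$, because $M_3\le C\varepsilon$ while $M$ is bounded below at that time. Hence $V(\tau)\ge(\tau-\tau_0)/7$.

Suppose that $(m(t)-2t)/\ln t$ converges, so that $h(\tau)/\tau\to g$ for some $g$. Along a sequence $L\to\infty$, the functions $h_j(Ls)/L$ converge locally uniformly to Lipschitz functions $H_j(s)$ with $H_j(0)=0$, and $\rho(Ls)$ converges weakly-$*$ to some $\bar\rho(s)$. We have
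\[
\max_jH_j(s)=gs,\qquad\sum_j(gs-H_j(s))\ge s/7.
\]
Almost everywhere, $|H_j'+(A\bar\rho)_j|\le\frac1{100}$, and $\bar\rho_j=0$ wherever $H_j<gs$.

The maximum is never attained by all three indices. At almost every point where it is attained by $j$ and $j+1$, we have $H_j'=H_{j+1}'$. But at such points
\[
(A\bar\rho)_j-(A\bar\rho)_{j+1}=\bar\rho_j+2\bar\rho_{j+1}\ge1,
\]
so they form a null set. Thus for almost every $s$ there is a unique maximizing index $j$, with $\bar\rho_j=1$ and $|g+A_{jj}|\le\frac1{100}$. The diagonal entries of $A$ are $2,3,4$, so $j$ does not depend on $s$. Then
\[
H_{j+1}'-H_j'\ge A_{jj}-A_{j+1,j}-\tfrac2{100}>0,
\]
which contradicts the maximality of $H_j$. \qed

\subsection{Proof of Theorem \ref{pure}}
We keep the notation $Z=e^yu$, $z=e^yv$ and $M=\int z$. The functions $u,v,w$ are bounded, and $u$ satisfies \eqref{behind}. We have
\[
z_t=z_{yy}-(\theta u+v)z+S,\qquad S=e^yw.
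\]
So $z$ is the density of Brownian particles born at rate $S$ and killed at rate $\theta u+v$.

The function $w$ lies between two translates of $\bar u(3t,3x)$. Put $y'=y+\frac12\ln(2+t)$. By Theorem \ref{classical},
\[
S\le C(2+t)^{-1/2}\min(e^{y'},e^{-3y'/2}),
\]
and $S\ge c(2+t)^{-1/2}$ for $y'$ in a fixed unit interval. Hence $z\le C$ and $Z\le CT$ on $[0,T]$, so $u$ and $v$ are negligible for $y\ge Y$. By \eqref{dirichlet}, we also have $z\lesssim T^{-1/2}$ for $y\le Y$ and $T/8\le t\le T$.

Define
\begin{align*}
\gamma_-&=\sup\Big\{g:\ \inf_{y\le g\ln t}u(t,y)\to1\text{ as }t\to\infty\Big\},\\
\gamma_+&=\inf\Big\{g:\ \sup_{y\le\ln^2t}Z(t,y)\le t^g\text{ for all large }t\Big\}.
\end{align*}
Then $-\frac32\le\gamma_-\le\gamma_+$. Let $\vartheta=\sqrt\theta$ and $\Theta(g)=-\vartheta(g+\frac12)_+$. We claim that
\begin{equation}\label{loop}
\gamma_+\le\Theta(\gamma_-),\qquad\gamma_-\ge\Theta(\gamma_+).
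\end{equation}
Since $\Theta$ is a strict contraction, \eqref{loop} forces both $\gamma_\pm$ to equal its fixed point $-\vartheta/(2+2\vartheta)$. This proves the theorem.

\smallskip
\noindent\emph{The upper bound.}
On $[0,T]$, the killing rate is at least $\theta/2$ below $-Y$. By the reflection principle and the arcsine law, a particle at or below $Y$ survives a further time $r$ with probability $\lesssim(1+r)^{-1/2}$.

Fix $g<\gamma_-$ and $0<\vartheta_1<\vartheta$. For large $s$, the killing rate below $g\ln s$ is at least $\vartheta_1^2$ during $[s,2s]$. Consider a particle born at $(s,y)$ with $y\le Y$, and let $r=\min(s,(T-s)/2)$. It reaches $[g\ln s,\infty)$ alive before time $s+r$ with probability at most $e^{-\vartheta_1(g\ln s-y)_+}$. It survives until time $s+r$ without doing so with probability at most $e^{-\vartheta_1^2r}$. In either case, to be alive at time $T$ it must survive for a further time $(T-s)/2$. Integrating against $S$, we obtain
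\[
M(T)\lesssim T^{-1/2}+\int_1^T\frac{s^{-\vartheta_1(g+1/2)_+}+e^{-c\min(s,T-s)}}{\sqrt s\,\sqrt{1+T-s}}\,ds\lesssim T^{-\min\{\vartheta_1(g+1/2)_+,\,1/2\}}.
\]
By \eqref{Zup}, $\gamma_+\le\max\{\Theta(\gamma_-),-\frac12\}$. In particular $\gamma_-\le0$, so $\Theta(\gamma_-)>-\frac12$. The first inequality in \eqref{loop} follows.

\smallskip
\noindent\emph{The lower bound.}
Fix $g>\max(\gamma_+,-\frac12)$ and a small $\epsilon>0$. On $[T/8,T]$ the killing rate is bounded. It is at most $\theta+o(1)$ above $(\epsilon-\frac12)\ln T$, at most $T^{-\epsilon/2}$ above $(g+\epsilon)\ln T$, and negligible above $Y$.

During $[T/8,T/4]$, a mass of order $T^{1/2}$ is born at $-\frac12\ln T+O(1)$. We ask such a particle to follow a line of slope $2\vartheta$, to within $\epsilon\ln T$, up to the height $(g+3\epsilon)\ln T$. This takes a time $L=(g+\frac12+3\epsilon)\ln T/(2\vartheta)$. By Girsanov's formula, the particle does so and survives with probability at least
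\[
T^{-C\epsilon}e^{-\vartheta^2L}e^{-\theta L}\ge T^{\Theta(g)-C\epsilon}.
\]
With probability $\gtrsim1$, it then climbs alive to $2Y$ within time $Y^2$, staying above $(g+\epsilon)\ln T$. With probability $\gtrsim T^{-1/2}$, it then stays above $Y$ and lies in $[\sqrt T,2\sqrt T]$ at a given time $t\in[T/2,T]$. Thus, with $g'=\Theta(g)-C\epsilon$,
\[
\int_{\sqrt T}^{2\sqrt T}z(t,y)\,dy\ge T^{g'}\qquad\text{for }T/2\le t\le T.
\]

For $y\ge Y$ we have $Z_t\ge Z_{yy}+\frac\alpha2z$, up to a negligible term. For times of order $T$, the Dirichlet heat kernel of $(Y,\infty)$ between $[\sqrt T,2\sqrt T]$ and $Y+r_0$ is at least $cr_0/T$. Hence $Z(t,Y+r_0)\ge cr_0T^{g'}$ on $\W$. Lemma \ref{barrier}, applied with $e^\mu=\frac c2T^{g'}$, gives $\gamma_-\ge g'$. Letting $\epsilon\to0$ and $g\downarrow\max(\gamma_+,-\frac12)$ proves the second inequality in \eqref{loop}. \qed

\begin{thebibliography}{99}

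\bibitem{AGX} M. Alfaro, T. Giletti and D. Xiao, The Bramson correction in the Fisher--KPP equation: from delay to advance, arXiv:2410.07715.

\bibitem{AHR1} J. An, C. Henderson and L. Ryzhik, Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation, arXiv:2108.07861.

\bibitem{AHR2} J. An, C. Henderson and L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, Arch. Ration. Mech. Anal. \textbf{247} (2023).

\bibitem{Avery} M. Avery, Front selection in reaction-diffusion systems via diffusive normal forms, arXiv:2211.11829.

\bibitem{AHS} M. Avery, M. Holzer and A. Scheel, Selection mechanisms in front invasion, arXiv:2512.07764.

\bibitem{AS} M. Avery and A. Scheel, Universal selection of pulled fronts, Comm. Amer. Math. Soc. \textbf{2} (2022), 172--231.

\bibitem{Belloum} M. A. Belloum, The extremal process of a cascading family of branching Brownian motions, arXiv:2202.01584.

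\bibitem{BM} M. A. Belloum and B. Mallein, Anomalous spreading in reducible multitype branching Brownian motion, Electron. J. Probab. \textbf{26} (2021), no. 61.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, Regular Variation, Cambridge University Press, 1987.

\bibitem{BH} E. Bouin and C. Henderson, The Bramson delay in a Fisher--KPP equation with log-singular nonlinearity, Nonlinear Anal. \textbf{213} (2021).

\bibitem{Bramson} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc. \textbf{44} (1983), no. 285.

\bibitem{EvS} U. Ebert and W. van Saarloos, Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts, Phys. D \textbf{146} (2000), 1--99.

\bibitem{Ga} A. Gaunersdorfer, Time averages for heteroclinic attractors, SIAM J. Appl. Math. \textbf{52} (1992), 1476--1489.

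\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher--KPP equations, Netw. Heterog. Media \textbf{8} (2013), 275--289.

\bibitem{Holzer} M. Holzer, Anomalous spreading in a system of coupled Fisher--KPP equations, Phys. D \textbf{270} (2014), 1--10.

\bibitem{KPP} A. Kolmogorov, I. Petrovskii and N. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, Bull. Univ. Moscou S\'er. A \textbf{1} (1937), 1--25.

\bibitem{LW} K.-Y. Lam and C.-H. Wu, On the logarithmic correction of transition fronts in shifting environments, arXiv:2509.11521.

\bibitem{MR1} H. Ma and Y.-X. Ren, Double jump in the maximum of two-type reducible branching Brownian motion, arXiv:2305.09988.

\bibitem{MR2} H. Ma and Y.-X. Ren, From 0 to 3: intermediate phases between normal and anomalous spreading of two-type branching Brownian motion, arXiv:2312.13595.

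\bibitem{ML} R. M. May and W. J. Leonard, Nonlinear aspects of competition between three species, SIAM J. Appl. Math. \textbf{29} (1975), 243--253.

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Convergence to a single wave in the Fisher--KPP equation, Chin. Ann. Math. Ser. B \textbf{38} (2017), 629--646.

\bibitem{S} A. Stavrianidi, Long-time behavior for systems of Fisher--KPP type with interacting components, arXiv:2605.27783.

\end{thebibliography}

\end{document}
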